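\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title[Approximation by non-backtracking spectral radii]{On the approximation of real numbers by non-backtracking spectral radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 20E05, 20E07, 11J83}
\keywords{Growth of subgroups, free groups, non-backtracking matrix, Diophantine approximation}

\begin{document}

\begin{abstract}
We determine how closely a number $\alpha>1$ can be approximated by the leading non-backtracking eigenvalue of a graph with $n$ vertices. The least nonzero error is $e^{-\Theta(n)}$ if $\alpha$ is algebraic, and is smaller than every exponential if $\alpha$ is transcendental. For almost every $\alpha$ it is
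\[
n^{-\Theta((\alpha-1)n)},
\]
with absolute implied constants. The same holds under any degree bound larger than $\alpha+1$, which gives the optimal rate of density for the growth rates of subgroups of a free group. For almost every $\alpha$, we also show that the closest graph of bounded degree has linear rank and polynomial treewidth. These results address a problem of Louvaris, Wise and Yehuda, who obtained the error bound $O(1/\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal cover of a finite connected graph $G$ is a tree. If $G$ has a cycle, the exponential growth rate of this tree equals the spectral radius $\lambda(G)$ of the non-backtracking matrix of $G$ \cite{AFH}. The same matrix governs the Ihara zeta function \cite{Bass} and spectral methods for sparse random graphs \cite{BLM}.

Louvaris, Wise and Yehuda \cite{LWY} proved that, in the configuration model with bounded degrees, $\lambda(G)$ is within $O(1/\log n)$ of the mean excess degree. They deduced that growth rates of finite graphs are dense. Deterministic proofs were then found by Tim\'ar \cite{Timar} and by Coulon, Louvaris, Wise and Yehuda \cite{CLWY}. Their error estimates are inversely proportional to the girth, so they are also logarithmic. Kwon \cite{Kwon} described the growth rates of graphs of fixed rank. For the adjacency matrix, density results go back to Shearer \cite{Shearer}; see also \cite{AW}.

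The last problem in \cite{LWY} concerns a fixed number of vertices. Which graph on $n$ vertices has growth rate closest to a given $\alpha$? Two obstructions limit how close it can be. The first is arithmetic. Since $\lambda(G)$ is an algebraic integer of degree $O(n)$ with bounded conjugates, it stays $e^{-O(n)}$ away from a fixed algebraic number, unless it equals that number. The second is counting. There are at most $n^{(\alpha-1)n/2+o(n)}$ graphs with growth rate at most $\alpha+o(1)$, and for typical $\alpha$ the error is not much smaller than the reciprocal of this number.

In this paper we show that both bounds are attained, up to a constant factor in the exponent. For example, a graph with $n$ vertices and degrees at most $5$ can match $cn\log n$ digits of $\pi$, but only $O(n)$ digits of $22/7$. The counting bound is the hard case. Chains of pieces of bounded size, as in Shearer's construction, offer only exponentially many graphs. To do better, one has to show that the $n\log n$ bits needed to describe the edges of a graph can all, up to a constant factor, be turned into digits of its growth rate.

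The conclusion resembles Pippenger's theorem \cite{Pip}, in the tradition of Shannon and Lupanov, that prescribed numbers of paths can be realized by directed graphs about as small as counting allows. Our graphs are undirected and our target is a real number, and the method is different. The question of how many values a graph invariant takes has also been studied for the number of spanning trees \cite{CKP,Jain}.

\section{Motivation from geometric group theory}

Let $F_r$ be the free group of rank $r\geq2$, with the word metric of a basis. Every number in $[1,2r-1]$ is the growth rate $\omega(H)$ of a subgroup $H$ \cite{LWY2}. Only countably many of them come from finitely generated subgroups. Such a subgroup is represented by its Stallings graph, a finite graph immersed in the bouquet of $r$ circles \cite{Stallings}. For $H\neq1$, the number $\omega(H)$ is the non-backtracking spectral radius of this graph. We call the number of its vertices the \emph{size} of $H$.

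\begin{corollary}\label{cor:free}
Let $1<\alpha<2r-1$, and consider the least nonzero value of $|\omega(H)-\alpha|$ over subgroups $H\leq F_r$ of size at most $n$. It is $e^{-\Theta(n)}$ if $\alpha$ is algebraic, it decays superexponentially if $\alpha$ is transcendental, and it is $n^{-\Theta(n)}$ for almost every $\alpha$.
\end{corollary}

Every finite graph with degrees at most $2r$ immerses in the bouquet \cite[Section 2.1]{CLWY}. So the upper bounds follow from Theorem~\ref{thm:main} with $\Delta=2r$. The lower bounds follow from the same norm and Borel--Cantelli arguments as in Section~\ref{sec:deduction}, since there are $n^{O(n)}$ Stallings graphs of size at most $n$, each with at most $2rn$ oriented edges.

\section{Model and main result}

\subsection{The model}
From now on graphs are finite and simple. The non-backtracking matrix $B_G$ is indexed by oriented edges, and acts by
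\[
(B_G\varphi)(x,y)=\sum_{z\sim y,\ z\neq x}\varphi(y,z).
\]
Its spectral radius is $\lambda(G)$, which is $0$ for a forest. The \emph{rank} of a connected graph is $|E|-|V|+1$.

\begin{defn}
Fix $3\leq\Delta\leq\infty$. Let $\cG_n$ be the set of connected graphs with at most $n$ vertices and degrees at most $\Delta$. Put
\[
\delta_n(\alpha)=\min\{|\lambda(G)-\alpha| : G\in\cG_n,\ \lambda(G)\neq\alpha\}.
\]
Let $\delta_{n,t}(\alpha)$ be the same minimum over graphs of treewidth at most $t$.
\end{defn}

Pendant trees do not affect $\lambda$. So the results below are unchanged if one asks for exactly $n$ vertices, or instead for minimum degree at least $2$.

\begin{defn}
Let $\tau\geq1$. A number $\alpha$ has \emph{type at most $\tau$} if there is $C$ such that $|p(\alpha)|\geq\exp(-Ch^\tau)$ for all $h\geq1$ and all nonzero $p\in\Z[x]$ with degree at most $h$ and coefficients bounded by $e^h$.
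\end{defn}

The numbers $e$ and $\pi$ have finite type \cite{Wald}. Almost every number has type at most $4$, by the Borel--Cantelli lemma. Indeed, there are $e^{O(h^2)}$ such polynomials, and $|p(\alpha)|<e^{-h^4}$ forces $\alpha$ to be within $e^{-h^3}$ of a root of $p$.

\subsection{Main result: the rate of approximation}

\begin{theorem}\label{thm:main}
Let $1<\alpha<\Delta-1$. The following hold as $n\to\infty$.
\begin{enumerate}
\item We have $\delta_n(\alpha)\leq e^{-cn}$ for some $c>0$, uniformly on compact sets of $\alpha$.
\item If $\alpha$ is algebraic, then $\delta_n(\alpha)\geq e^{-Cn}$ for some $C$. If $\alpha$ is transcendental, then $\delta_n(\alpha)^{1/n}\to0$.
\item There is an absolute constant $\kappa>0$ such that, for almost every $\alpha$,
\[
n^{-(\frac12+o(1))(\alpha-1)n}\ \leq\ \delta_n(\alpha)\ \leq\ n^{-\kappa(\alpha-1)n}.
\]
The upper bound holds for every $\alpha$ of finite type, with $\kappa$ depending only on the type.
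\end{enumerate}
\end{theorem}

We do not determine the best value of $\kappa$. The next theorem describes the graphs that approximate well.

\begin{theorem}\label{thm:structure}
Let $\Delta<\infty$. For almost every $\alpha\in(1,\Delta-1)$ there are $c,C,t_0>0$ such that
\[
t^{-Cn}\leq\delta_{n,t}(\alpha)\leq t^{-cn}\qquad\text{whenever } t_0\leq t\leq n.
\]
For large $n$, every graph attaining $\delta_n(\alpha)$ has treewidth at least $n^{c/C}$, and has rank between $(\kappa-o(1))(\alpha-1)n$ and $(\frac12+o(1))(\alpha-1)n$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:deduction}

A piece attached to a graph at one vertex affects the inequality $\lambda<\alpha$ only through a single number, its \emph{load}. So the task is to approximate a given load. For transcendental $\alpha$, we construct $N=s^{cs}$ pieces with at most $s$ vertices and distinct loads. These loads will be our digits. We know almost nothing about their distribution, and their least gap $\theta$ may be far smaller than $1/N$.

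The main idea is that the size of $\theta$ cancels out. On the one hand, $O(\log(1/\theta)/\log N)$ generic dilates of the digit set add up to a set that resolves a fixed power of $\theta$. On the other hand, the two closest digits can be placed in the arms of a Wheatstone bridge. This gives a piece with $O(s)$ vertices that scales a variation of the load by about $\theta^2$, and so moves us to the next digit position. Hence $\log(1/\theta)$ digits of precision cost $O(s\log(1/\theta)/\log N)$ vertices. This is about $\log s$ digits per vertex, whatever $\theta$ is. The bridge needs a negative edge, so we work with signed graphs and remove the signs at the end by a double cover.

The outcome is the following two propositions, in which $\Delta<\infty$ and $1<\alpha<\Delta-1$.

\begin{prop}\label{prop:exp}
There is $c>0$ such that, for all large $n$, some $G\in\cG_n$ satisfies $0<\alpha-\lambda(G)\leq e^{-cn}$. This holds locally uniformly in $\alpha$.
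\end{prop}

\begin{prop}\label{prop:super}
There is an absolute constant $\kappa_0>0$ with the following property. For transcendental $\alpha$ there are numbers $\theta_w\in(0,1)$, indexed by all large powers of two $w$, such that for every $n\geq w\log^2(1/\theta_w)$ some $G\in\cG_n$ of treewidth at most $w^4$ satisfies
\[
0<\alpha-\lambda(G)\leq w^{-\kappa_0(\alpha-1)n}.
\]
If $\alpha$ has type at most $\tau$, then $\log(1/\theta_w)\leq w^{4\tau}$ for large $w$.
\end{prop}

Proposition~\ref{prop:exp} is proved in Section~\ref{sec:local}, and Proposition~\ref{prop:super} in Section~\ref{sec:digits}.

\begin{proof}[Proof of the theorems given Propositions \ref{prop:exp} and \ref{prop:super}]
\emph{Upper bounds.} We may assume $\Delta<\infty$. Proposition~\ref{prop:exp} gives part (1). Proposition~\ref{prop:super}, with $w$ fixed but arbitrarily large, gives $\delta_n(\alpha)^{1/n}\to0$ for transcendental $\alpha$. Suppose that $\alpha$ has type at most $\tau$ and that $t\leq n$ is large. Taking the largest power of two $w$ with $w^{9\tau}\leq t$ gives
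\[
\delta_{n,t}(\alpha)\leq t^{-\kappa_0(\alpha-1)n/(10\tau)}.
\]
This proves the upper bound in Theorem~\ref{thm:structure} and, with $t=n$, the one in part (3).

\emph{Algebraic numbers.} We use the inequality
\begin{equation}\label{eq:edges}
2|E|\leq(b+1)|V|\qquad\text{if }\lambda(G)\leq b\text{ and }b>1,
\end{equation}
which is proved after Lemma~\ref{lem:pd}. Let $p\in\Z[x]$ be the minimal polynomial of $\alpha$, and let $G\in\cG_n$ have $\lambda=\lambda(G)\neq\alpha$. We may assume that $\lambda$ is so close to $\alpha$ that $\lambda\leq\alpha+1$ and $p(\lambda)\neq0$. By \eqref{eq:edges}, $\lambda$ is an algebraic integer of degree at most $(\alpha+2)n$. Its conjugates are eigenvalues of $B_G$, so they have modulus at most $\alpha+1$. The norm of $p(\lambda)$ is a nonzero integer, and hence $|p(\lambda)|\geq e^{-Cn}$. Since $|p(\lambda)|=O(|\lambda-\alpha|)$, part (2) follows.

\emph{Counting by rank.} There are at most $4^n$ unlabelled trees with at most $n$ vertices. So $\cG_n$ contains at most $4^n n^{2k}/k!\leq11^nn^k$ isomorphism classes of rank $k$. By Borel--Cantelli, for almost every $\alpha$ and all large $n$,
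\[
|\lambda(G)-\alpha|\geq12^{-n}n^{-\operatorname{rank}(G)}\qquad\text{for all }G\in\cG_n.
\]
A graph attaining $\delta_n(\alpha)$ has rank at most $(\frac12+o(1))(\alpha-1)n$, by \eqref{eq:edges} and part (1). This gives the lower bound in part (3). Comparing with the upper bound in part (3) gives the lower bound on the rank.

\emph{Counting by treewidth.} Let $\Delta<\infty$ and $t\geq2$. By \cite{DO}, the vertices of a graph in $\cG_n$ of treewidth at most $t$ can be partitioned into sets of size at most $24t\Delta$, so that the quotient graph is a tree. Root this tree. The graph is determined by the tree, the sizes of the parts, and the neighbours of each vertex in its own part and the parent part. So there are at most $8^n(48t\Delta+1)^{\Delta n}\leq t^{C'n}$ such graphs. Since $\sum_n\sum_{t=2}^nt^{-n}<\infty$, for almost every $\alpha$ and all large $n$ we have $\delta_{n,t}(\alpha)\geq t^{-(C'+1)n}$ for $2\leq t\leq n$. Together with $\delta_n(\alpha)\leq n^{-cn}$, this also bounds the treewidth of an optimal graph from below.
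\end{proof}

\section{Local analysis}\label{sec:local}

Fix $\Delta<\infty$ and $1<\alpha<\Delta-1$. From now on $c$, $C$ and implied constants may depend on $\alpha$ and $\Delta$, while $C_1$ and $\kappa_0$ are absolute.

\subsection{Loads}
A \emph{signed graph} has a sign $\pm1$ on each edge. It is \emph{unsigned} if all signs are $+1$. The number $\lambda(G)$ always refers to the underlying unsigned graph. Let $A$ be the signed adjacency matrix and $D$ the diagonal matrix of degrees. Let $A_\ell$ count non-backtracking walks of length $\ell$ between vertices, each weighted by the product of its signs. Then $A_0=I$, $A_1=A$, $A_2=A^2-D$, and $A_{\ell+1}=A_\ell A-A_{\ell-1}(D-I)$ for $\ell\geq2$. Hence, for $0<v<1$ with $v\lambda(G)<1$,
\begin{equation}\label{eq:W}
W_G(v):=\sum_{\ell\geq0}v^\ell A_\ell=H_G(v)^{-1},\qquad H_G(v):=I+\frac{v^2D-vA}{1-v^2}.
\end{equation}
Up to a scalar, $H_G$ is the matrix in the Ihara--Bass formula \cite{Bass}, also called the Bethe Hessian \cite{SKZ}. The next lemma is well known.

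\begin{lemma}\label{lem:pd}
Let $0<v<1$. If $v\lambda(G)<1$, then $H_G(v)$ is positive definite. For unsigned $G$ the converse holds.
\end{lemma}

\begin{proof}
If $v\lambda(G)<1$, then $H_G$ is invertible on $[0,v]$, and $H_G(0)=I$. This gives the first claim.

For the converse, assume that $G$ is connected and has an edge. By Perron--Frobenius, the least eigenvalue $\mu>0$ of $H_G(v)$ has a positive eigenvector $f$. Put $\varphi(x,y)=f(y)-vf(x)$. Then
\[
v(B_G\varphi)(x,y)=\varphi(x,y)-(1-v^2)\mu f(y)<\varphi(x,y).
\]
If $\varphi\leq0$ on an oriented edge, then $\varphi<0$ on some continuation of it. Repeating this gives an infinite walk along which $f$ strictly decreases, which is impossible. So $\varphi>0$ and $vB_G\varphi<\varphi$. Therefore $v\lambda(G)<1$.
\end{proof}

For unsigned $G$ we have $\langle\mathbf1,H_G(v)\mathbf1\rangle=|V|-2|E|v/(1+v)$. Letting $v$ increase to $1/b$ proves \eqref{eq:edges}.

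\begin{defn}
Let $T$ be a signed graph with root $o$, and let $v\lambda(T)<1$. The \emph{load} of $T$ at $v$ is $y=1-1/W_T(v)_{oo}$.
\end{defn}

The Schur complement of $H_T(v)$ on the root is $1-y$. Suppose that $G$ is formed by \emph{attaching} $T$ to a graph $X$, that is, by identifying $o$ with a vertex $x$. Since $H_G-I$ is a sum over edges, eliminating the other vertices of $T$ from $H_G(v)$ leaves
\begin{equation}\label{eq:schur}
H_X(v)-y\,e_xe_x^{T}.
\end{equation}
The eliminated block is positive definite. So if $X$ and $T$ are unsigned and $v\lambda(X)<1$, then
\begin{equation}\label{eq:criterion}
v\lambda(G)<1\quad\Longleftrightarrow\quad y\,W_X(v)_{xx}<1.
\end{equation}

\subsection{Branches and families}
Let $d=\max\{3,\lfloor\alpha/10\rfloor\}$, let $L$ be the least positive integer with $\alpha^L>30$, and put $u=\alpha^{-L}$. Then
\begin{equation}\label{eq:param}
u<\tfrac1{30},\qquad du\leq\tfrac1{10},\qquad d\leq\Delta,\qquad d/L\geq(\alpha-1)/100.
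\end{equation}
The last inequality is clear if $L=1$. If $L>1$, then $\alpha\leq30$ and $d=3$, and it follows from $L\leq2\log30/\log\alpha$ and $\log\alpha\geq(\alpha-1)/30$.

A \emph{branch} is a connected rooted signed graph with degrees at most $d$, whose root has degree at most $1$. Its load is always taken at $u$. This equals the load at $1/\alpha$ of its $L$-subdivision, in which every edge becomes a path of length $L$. The subdivision has at most $2L$ times as many vertices as the branch, and its $\lambda$ is at most $(d-1)^{1/L}<\alpha$. A single vertex is a branch of load $0$. Since $|W_{oo}-1|\leq u/(1-du)$, all loads of branches lie in $[-\frac1{20},\frac1{20}]$. Put $U=[-\frac14,\frac14]$.

We use two operations on branches.

\emph{Join.} Identify the roots of two branches, and connect the resulting vertex to a new root by an edge, called a \emph{stem}. The identification adds the loads, by \eqref{eq:schur}, and the stem multiplies $W_{oo}-1$ by $u^2$. So loads $y,y'$ produce the load $\Phi(y+y')$, where
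\[
\Phi(y)=\frac{u^2y}{1-(1-u^2)y}.
\]
On $[-\frac12,\frac12]$ we have
\begin{equation}\label{eq:Phi}
|\Phi|\leq u^2,\qquad u^2/4\leq\Phi'\leq4u^2,\qquad1\leq(\log\Phi')'\leq4.
\end{equation}

\emph{Bridge.} Take a $4$-cycle $p,m,q,m'$ whose only negative edge is $m'q$. Attach branches with loads $a,a',x$ at $m,m',q$ respectively, and add a stem at $p$. Put
\begin{gather*}
\beta=\frac u{1-u^2},\qquad g=\frac1{1+2u\beta-a},\qquad g'=\frac1{1+2u\beta-a'},\\
b=1+2u\beta-\beta^2(g+g').
\end{gather*}
After eliminating the branches and then $m,m'$, the matrix on $p,q$ has diagonal entries $b,\,b-x$ and off-diagonal entry $-\beta^2(g-g')$. So the new load is
\[
P_{a,a'}(x)=\Phi\Big(1-b+\frac{\beta^4(g-g')^2}{b-x}\Big).
\]
Here $g-g'=(a-a')gg'$, while $g,g'\in[0.9,1.1]$ and $b\in[0.99,1.01]$. Therefore, on $U$,
\begin{equation}\label{eq:P}
|P_{a,a'}|\leq u^2,\qquad c(a-a')^2\leq P_{a,a'}'\leq(a-a')^2,\qquad0\leq(\log P'_{a,a'})'\leq4
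\end{equation}
whenever $a\neq a'$.

\begin{defn}
The \emph{shadow} of a branch is the load of its underlying unsigned branch. A \emph{family} is a finite set of branches with the same shadow. A set of numbers has \emph{cost at most $s$} if it is the set of loads of a family whose members have at most $s$ vertices.
\end{defn}

If each input of a join or a bridge ranges over a family, then the outputs form a family, by \eqref{eq:schur}. A fixed input counts as a family with one member.

\subsection{From loads to growth rates}
We start with a greedy expansion, in the spirit of \cite{Shearer}.

\begin{lemma}\label{lem:greedy}
There is $y_*\in(0,\frac14)$ such that, for all $y\in[0,y_*]$ and $k\geq1$, some unsigned branch with at most $Ck$ vertices has load within $2^{-k}$ of $y$.
\end{lemma}

\begin{proof}
Fix an integer $b$ with $2^{-b}<u^2$. A triangle at the end of a long path is a branch with arbitrarily small load $\varepsilon>0$. Join $j$ copies of it and $2^b-j$ single vertices along a complete binary tree of depth $b$. The resulting load is $a_j=u^{2b}j\varepsilon+O(\varepsilon^2)$. For small $\varepsilon$ we get $0=a_0<a_1<\dots<a_{2^b}$, with consecutive gaps smaller than $y_*:=u^2a_{2^b}$. Also $\Phi(a_{2^b})\geq y_*$. So each $y\in[0,y_*]$ equals $\Phi(a_j+y')$ for some $j$ and some $y'\in[0,y_*]$. Iterate this $k$ times, and replace the last remainder by $0$. The error is at most $2^{-k}$ by \eqref{eq:Phi}.
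\end{proof}

Next we need a graph that a small load makes critical. As in \cite{Timar,CLWY}, we change a graph of large girth one edge at a time.

\begin{lemma}\label{lem:host}
For every $K>0$ there is a connected unsigned graph $X$ with degrees at most $\Delta$ and $\lambda(X)<\alpha$, and a vertex $x$ of degree less than $\Delta$, such that $W_X(1/\alpha)_{xx}\geq K$.
\end{lemma}

\begin{proof}
All matrices are evaluated at $1/\alpha$. Call a vertex \emph{free} if its degree is less than $\Delta$. Subdivide one edge of a large connected $\Delta$-regular graph, so that the average degree still exceeds $\alpha+1$. Let $R$ be the diameter of this graph. Since free groups are residually finite, it has a finite cover $X_1$ of girth at least $g$, for any given $g$. In $X_1$, and hence in each of its subgraphs, every vertex is within distance $R$ of a free vertex.

Testing against $\mathbf1$ shows that $H_{X_1}$ is not positive definite. Let $X_2$ be an edge-minimal spanning subgraph with this property, and let $f$ be a unit vector with $\langle f,H_{X_2}f\rangle\leq0$. By Lemma~\ref{lem:pd}, $X_2$ is not a forest, so it has at least $g$ edges. One of them, say $pq$, has $f(p)^2+f(q)^2\leq\Delta/g$. After deleting it, $H$ is positive definite with least eigenvalue $\mu\leq C/g$.

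Let $X_3$ be a component with least eigenvalue $\mu$, let $h>0$ be a corresponding unit eigenvector, and let $S$ be the set of free vertices of $X_3$. The inequality $H_{X_3}h>0$ gives $h(p)\leq Ch(q)$ for adjacent $p,q$. Hence $\sum_{p\in S}h(p)^2\geq c$, with $c$ independent of $g$.

Fix an $L$-subdivided unsigned branch with load $y_0\in(0,1/K)$. For large $g$ we have $\mu<cy_0$, so $H_{X_3}-y_0\sum_{p\in S}e_pe_p^T$ is not positive definite. Attach copies of the branch at the vertices of $S$, one at a time. By \eqref{eq:schur} and Lemma~\ref{lem:pd}, the inequality $\lambda<\alpha$ fails for the first time at some step. Let $X$ be the graph just before this step, and let $x$ be the vertex used in it. Then $W_X(1/\alpha)_{xx}\geq1/y_0$ by \eqref{eq:criterion}.
\end{proof}

For the rest of the paper, fix such a pair $(X,x)$ with
\[
y_c:=1/W_X(1/\alpha)_{xx}<u^2y_*.
\]

\begin{lemma}\label{lem:convert}
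Let $\varepsilon$ be small, and let $T$ be an unsigned branch whose load $y$ satisfies $0<y_c-y\leq\varepsilon$. Form $G$ by attaching the $L$-subdivision of $T$ to $X$ at $x$. Then $G$ has degrees at most $\Delta$, and $0<\alpha-\lambda(G)\leq2\alpha\varepsilon/y_c^2$.
\end{lemma}

\begin{proof}
The degree bound is clear, and $\lambda(G)<\alpha$ by \eqref{eq:criterion}. Put $t=2\varepsilon/y_c^2$ and $v=(1+t)/\alpha<1$, and suppose that $v\lambda(G)<1$. The series \eqref{eq:W} has nonnegative coefficients. So the subdivided branch has load at least $y$ at $v$, and
\[
W_X(v)_{xx}\geq1+(1+t)(1/y_c-1)\geq1/y_c+t.
\]
But $(y_c-\varepsilon)(1/y_c+t)\geq1$ for $\varepsilon\leq y_c/2$, which contradicts \eqref{eq:criterion}. Hence $\lambda(G)\geq\alpha/(1+t)\geq\alpha-\alpha t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Apply Lemma~\ref{lem:greedy} to $y_c-2^{1-k}$, with $k$ a small multiple of $n$, and then apply Lemma~\ref{lem:convert}. Only branches with degrees at most $3$ are used. If $\alpha$ varies slightly, we may keep $L$, the pair $(X,x)$ and the branches defining the $a_j$, because the conditions imposed on them are strict inequalities between continuous functions of $\alpha$. This gives local uniformity.
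\end{proof}

\subsection{A large family}

\begin{lemma}\label{lem:family}
Let $\alpha$ be transcendental and let $w$ be a large power of two. There is a set of cost at most $s=25w^3$ with $N$ elements, where
\begin{equation}\label{eq:entropy}
\frac{\log N}{s}\geq\frac{d\log w}{225}.
\end{equation}
If $\alpha$ has type at most $\tau$, the least gap $\theta_w$ of this set satisfies $\log(1/\theta_w)\leq w^{4\tau}$.
\end{lemma}

\begin{proof}
We build a graph in levels, by distance from the root. A \emph{cell} splits in two, splits again, merges twice, and ends with a single edge. Its levels have $1,2,4,2,1,1$ vertices. The signed number of descending paths through a cell is $4$. In a \emph{twisted} cell, one edge entering the level of size $4$ is negative, and this number is $2$.

Start with a stem followed by a complete binary tree with $2w$ leaves. Continue each leaf by a \emph{line}, which consists of $w^2$ cells in series followed by a path of length $w^2$. Call the lines $I_0,\dots,I_{w-1}$ and $J_0,\dots,J_{w-1}$. Twist all cells except for $iw$ cells of $I_i$ and $j$ cells of $J_j$. Finally, on each of the last $w^2$ levels, add a $(d-2)$-regular bipartite graph of positive \emph{horizontal} edges between the $I$-lines and the $J$-lines. The result is a branch with $4w+22w^3\leq s$ vertices. We let the bipartite graphs vary.

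\emph{These branches form a family.} The numbers of neighbours of a vertex in the previous, same and next level depend only on its level. So the unsigned matrix $H$ preserves the functions that are constant on levels, and its action on them does not depend on our choices. The indicator of the root is such a function, so the shadow is constant.

\emph{Their loads are distinct.} Suppose that two choices first differ at level $h$. A closed walk of length $2h+1$ at the root that uses a horizontal edge at level $h$ or deeper must descend $h$ steps, cross one edge, and ascend $h$ steps. All other closed walks of this length are common to the two graphs. If $E_h$ is the set of pairs $(i,j)$ such that $I_i$ and $J_j$ are joined at level $h$, the signed number of walks of the first kind is
\[
2\sum_{(i,j)\in E_h}2^{w^2+iw}\,2^{w^2+j}.
\]
This number determines $E_h$, since the exponents $iw+j$ are distinct. So the two functions $W_{oo}(v)$ are distinct elements of $\mathbb Q(v)$. Their values at the transcendental number $u$ are therefore distinct.

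\emph{Counting.} A $k$-regular bipartite graph has at least $k!$ perfect matchings \cite{Hall}. For large $w$ we can thus choose $d-2$ disjoint perfect matchings of $K_{w,w}$ in at least $((w/2)!)^{d-2}$ ways. Each union arises at most $(d!)^w$ times. So every level allows at least $w^{(d-2)w/3}\geq w^{dw/9}$ choices, which gives \eqref{eq:entropy}.

\emph{The gap.} By \eqref{eq:W} and Cramer's rule, the difference of two of our functions $W_{oo}(v)$ is a ratio of nonzero integer polynomials with degrees $O(s)$ and coefficients $e^{O(s)}$. If $\alpha$ has type at most $\tau$, its value at $\alpha^{-L}$ has modulus at least $\exp(-Cs^\tau)$. The same bound, with a larger $C$, holds for the difference of the loads.
\end{proof}

\section{Digit expansion}\label{sec:digits}

A set is \emph{$\eta$-dense} in an interval if every point of the interval is within $\eta$ of the set.

\subsection{Sums of random dilates}
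The following lemma uses Kaufman's Fourier method for projection theorems \cite{Kaufman}.

\begin{lemma}\label{lem:sums}
Let $N$ be large and $0<\theta\leq1/N$. Let $\cA\subset[0,1]$ consist of $N$ points at mutual distance at least $\theta^2$, and let $M$ be an integer with
\begin{equation}\label{eq:M}
72\,\frac{\log(1/\theta)}{\log N}\leq M\leq144\,\frac{\log(1/\theta)}{\log N}.
\end{equation}
There are $t_1,\dots,t_M\in[1,1+y_*]$ such that $t_1\cA+\dots+t_M\cA$ is $\theta^{16}$-dense in an interval of radius $\theta^{10}$.
\end{lemma}

\begin{proof}
Choose the $t_i$ independently and uniformly. Let $\nu$ be the uniform measure on $\cA$. Given the $t_i$, let $\mu$ be the law of $\sum t_ia_i$, for independent $a_i$ of law $\nu$. If $|\xi|\geq\theta^{-4}$, then expanding the square gives
\[
\E|\hat\nu(t_i\xi)|^2\leq\frac1N+\frac{2\theta^2}{y_*}\leq N^{-1/2}.
\]
Hence $\E|\hat\mu(\xi)|\leq N^{-M/4}\leq\theta^{18}$.

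Let $\phi$ be the triangular probability density on $[-\theta^{16},\theta^{16}]$. Then $0\leq\hat\phi\leq1$ and $\frac1{2\pi}\int\hat\phi=\theta^{-16}$. Write $h=\mu*\phi=h_1+h_2$, where $h_1$ is the part of the Fourier inversion integral with $|\xi|\leq\theta^{-4}$. Then $|h_1'|\leq\theta^{-8}$ and $\E\|h_2\|_\infty\leq\theta^2$. Fix the $t_i$ so that $\|h_2\|_\infty\leq\theta^2$.

The probability density $h$ is supported in an interval of length $3M$. So $h(m)\geq1/(3M)\geq4\theta^2$ at some point $m$. For $|x-m|\leq\theta^{10}$ we get $h(x)\geq4\theta^2-2\theta^2-\theta^2>0$. Thus $x$ is within $\theta^{16}$ of the support of $\mu$.
\end{proof}

\subsection{Expansion in the least gap}
The next proposition is the main step.

\begin{prop}\label{prop:net}
Let $\cA$ have cost at most $s$, with $N$ elements and least gap $\theta$. Put $k=\lceil\log(1/\theta)\rceil$. If $N$ is large, there is a set of cost at most $C_1k^2s/\log N$ that is $\theta^k$-dense in an interval of length $\theta^{53}$.
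\end{prop}

\begin{proof}
Since $\cA\subset U$, we have $\theta\leq1/N$. So $\theta$ is small, and $s$ is large. Let $P=P_{a,a'}$ for a pair in $\cA$ with $|a-a'|=\theta$. Let $Q$ be the tenfold iterate of $P$, and put $F=P\circ\Phi$ and $\Gamma=Q\circ\Phi$. By \eqref{eq:Phi} and \eqref{eq:P},
\begin{equation}\label{eq:derivs}
\begin{gathered}
c\theta^2\leq F'\leq\theta^2,\qquad c\theta^{20}\leq Q',\Gamma'\leq\theta^{20},\\
0\leq(\log F')'\leq C,\qquad1\leq(\log\Gamma')'\leq C.
\end{gathered}
\end{equation}
Write $Q(\cA)=b_0+\theta^{20}\cA'$, where $b_0=\min Q(\cA)$. Then $\cA'\subset[0,1]$, and its gaps are at least $c\theta\geq\theta^2$. Choose a power of two $M$ satisfying \eqref{eq:M}. Lemma~\ref{lem:sums} gives $t_1,\dots,t_M$ and $m$ such that
\begin{equation}\label{eq:dense}
t_1\cA'+\dots+t_M\cA'\ \text{ is $\theta^{16}$-dense in }\ [m-\theta^{10},m+\theta^{10}].
\end{equation}

\emph{Step 1: the construction.} Let $\mathbf a=(a_{ij})$ have entries in $[0,1]$, for $1\leq i\leq M$ and $0\leq j<k$. Define $M$ chains by
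\[
x_{i,k}=0,\qquad x_{i,j}=F(x_{i,j+1}+b_0+\theta^{20}a_{ij}).
\]
Let $\bar x_j$ be the common value of the $x_{i,j}$ when $\mathbf a=0$. Since $(\log\Gamma')'\geq1$, there are $e_i^*\in[0,y_*]$ with $\Gamma'(\bar x_0+e_i^*)=t_i\Gamma'(\bar x_0)$. By Lemma~\ref{lem:greedy}, fix branches with at most $Ck$ vertices whose loads $e_i$ satisfy $|e_i-e_i^*|\leq\theta^{20}$. Put $z_i=\Gamma(x_{i,0}+e_i)$. Combine $z_1,\dots,z_M$ by the rule $(z,z')\mapsto\Phi(z+z')$ along a complete binary tree, and call the result $Y(\mathbf a)$.

When all $a_{ij}$ lie in $\cA'$, each of these steps is realized by joins and bridges, and the resulting branches form a family. Each pair $(i,j)$ uses one digit from $\cA$, one join and eleven bridges. Each $i$ uses ten more bridges, at most two more joins, and the branch of load $e_i$. The last of these has at most $Ck\leq ks$ vertices. So the set of these values $Y(\mathbf a)$ has cost at most an absolute constant times $Mks$. By \eqref{eq:M}, this is at most $C_1k^2s/\log N$.

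\emph{Step 2: $Y$ is nearly linear.} By induction, $|x_{i,j}-\bar x_j|\leq\theta^{20}$ for all $\mathbf a$. So \eqref{eq:derivs} and the chain rule give
\[
\frac{\partial z_i}{\partial a_{ij}}=t_i\,\Gamma'(\bar x_0)\,\theta^{20}\prod_{l=0}^{j}F'(\bar x_{l+1}+b_0)\cdot e^{O(k\theta^{20})}.
\]
Each $z_i$ lies in $Q(U)$, and so is within $\theta^{20}$ of $Q(0)$. When all inputs of the binary tree equal $Q(0)$, its $M$ partial derivatives have a common value $\gamma$, with $(u^2/4)^{\log_2M}\leq\gamma\leq1$. Since $2\Phi'\leq1$, moving each input by at most $\theta^{20}$ moves the value at each node by at most $\theta^{20}$. Hence $\partial Y/\partial z_i=\gamma e^{O(\theta^{20}\log M)}$. Define
\[
\rho_j=\gamma\,\Gamma'(\bar x_0)\,\theta^{20}\prod_{l=0}^{j}F'(\bar x_{l+1}+b_0).
\]
Both $k$ and $M$ are $O(\log(1/\theta))$. So, for small $\theta$ and throughout the cube,
\begin{equation}\label{eq:linear}
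\Big|\frac{\partial Y}{\partial a_{ij}}-t_i\rho_j\Big|\leq\theta^{18}\rho_j,\qquad\theta^{43}\leq\rho_0\leq1,\qquad\theta^3\leq\frac{\rho_{j+1}}{\rho_j}\leq\theta.
\end{equation}

\emph{Step 3: choosing the digits.} Let $y$ satisfy
\[
\Big|y-Y(0)-m\sum_{l<k}\rho_l\Big|\leq\theta^{10}\rho_0.
\]
These $y$ form an interval of length at least $\theta^{53}$. We choose the columns $(a_{ij})_i\in(\cA')^M$ for $j=0,1,\dots,k-1$ in turn. Let $Y_j$ be the value of $Y$ when the columns before $j$ have been chosen and the others are $0$. Put
\[
r_j=y-Y_j-m\sum_{j\leq l<k}\rho_l.
\]
Suppose that $|r_j|\leq\theta^{10}\rho_j$, as holds for $j=0$. By \eqref{eq:dense}, choose column $j$ so that $\sum_it_ia_{ij}$ is within $\theta^{16}$ of $m+r_j/\rho_j$. By \eqref{eq:linear}, the difference $Y_{j+1}-Y_j$ is within $M\theta^{18}\rho_j\leq\theta^{16}\rho_j$ of $\rho_j\sum_it_ia_{ij}$. Therefore $|r_{j+1}|\leq2\theta^{16}\rho_j$. If $j+1<k$, this is at most $\theta^{10}\rho_{j+1}$, and we can continue. At the end,
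\[
|y-Y(\mathbf a)|=|r_k|\leq2\theta^{16}\rho_{k-1}\leq\theta^k.\qedhere
\]
\end{proof}

Once the digits are dense in an interval, a single chain reaches any precision at a comparable cost per digit.

\begin{lemma}\label{lem:iterate}
Let $\eta$ be small, and let $\cA$ have cost at most $s_1$ and be $\eta$-dense in an interval $J$ of length at least $\eta^{1/8}$. For every $j\geq1$ there is a set of cost at most $6js_1$ that is $\eta^{j/2}$-dense in a subinterval of $U$ of length $2\eta$.
\end{lemma}

\begin{proof}
Choose $a,a'\in\cA$ with $\eta^{1/4}\leq|a-a'|\leq2\eta^{1/4}$, and put $F=P_{a,a'}\circ\Phi$. Then $c\eta^{1/2}\leq F'\leq\eta^{1/2}$. Let $m$ be the midpoint of $J\subset U$. Let $x^*\in[-u^2,u^2]$ be the fixed point of $x\mapsto F(x+m)$, and put $I=[x^*-\eta,x^*+\eta]$. Since $c\eta^{1/2}\eta^{1/8}/2\geq\eta$,
\[
I\subset F(x^*+J)\subset F(I+\cA).
\]
So every point of $I$ equals $F(x+b)$ for some $x\in I$ and $b\in\cA$. Iterate this $j$ times, and replace the last remainder by $0$. The error is at most $\eta^{j/2}$. The branches obtained from all choices of the $j$ digits form a family, and each step adds at most $3s_1+2$ vertices.
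\end{proof}

\subsection{Proof of Proposition~\ref{prop:super}}
Let $s$, $N$ and $\theta=\theta_w$ be given by Lemma~\ref{lem:family}, which also proves the last assertion of the proposition. Put
\[
k=\lceil\log(1/\theta)\rceil,\quad\eta=\theta^k,\quad s_1=\frac{C_1k^2s}{\log N},\quad j=\Big\lfloor\frac n{48Ls_1}\Big\rfloor,\quad\varepsilon=\eta^{j/2}.
\]
We have $n\geq wk^2/4$. For large $w$ we also have $s_1\leq C_1k^2$, so $j\geq4$, and $\theta^{53}\geq\eta^{1/8}$. By Proposition~\ref{prop:net} and Lemma~\ref{lem:iterate}, there is a family of branches with at most $6js_1$ vertices whose loads are $\varepsilon$-dense in a subinterval of $U$ of length $2\eta$. Let $y_+$ be their common shadow.

\emph{Removing the signs.} A signing $\sigma$ defines a double cover on $V\times\{\pm1\}$, in which $(p,\iota)$ is adjacent to $(q,\iota\sigma(pq))$ for each edge $pq$; see \cite{BL}. The component of $(o,1)$ is an unsigned branch. Its closed non-backtracking walks at the root correspond to those of sign $+1$ in the signed branch. So its $W_{oo}$ is the mean of the signed and unsigned values, and the load $y$ becomes
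\[
\chi(y)=1-2\Big(\frac1{1-y}+\frac1{1-y_+}\Big)^{-1}.
\]
The function $\chi$ is the same for the whole family, and $\frac14\leq\chi'\leq1$ on $U$. We obtain unsigned branches with at most $12js_1$ vertices whose loads are $\varepsilon$-dense in an interval of length at least $\eta/2$.

\emph{Moving the interval to $y_c$.} Since $0<y_c<u^2y_*\leq\Phi(y_*)$, we can write $y_c=\Phi(z)$ with $0<z<y_*$. Add to our branches a number of stems that depends only on $\alpha$ and $\Delta$. Their loads are then $\varepsilon$-dense in an interval $[m-c\eta,m+c\eta]$ with $|m|\leq\min\{z,y_*-z\}$. Lemma~\ref{lem:greedy} gives an unsigned branch with at most $Ck^2$ vertices and load within $c\eta/2$ of $z-m$. Join it to each of our branches. The new loads are $\varepsilon$-dense in $\Phi([z-c\eta/2,z+c\eta/2])$. This interval contains $y_c-2\varepsilon$, because $\varepsilon\leq\eta^2$ and $\eta$ is small. So one of the loads $y$ satisfies $\varepsilon\leq y_c-y\leq3\varepsilon$. Lemma~\ref{lem:convert} now gives a graph $G$ with degrees at most $\Delta$ and
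\[
0<\alpha-\lambda(G)\leq C\varepsilon.
\]

\emph{Size and precision.} For large $w$, the graph $G$ has at most $24Ljs_1+Ck^2\leq n$ vertices. Moreover,
\[
\log\frac1\varepsilon\ \geq\ \frac{jk^2}4\ \geq\ \frac{nk^2}{384Ls_1}\ =\ \frac{n\log N}{384\,C_1Ls}.
\]
The gap $\theta$ has cancelled. By \eqref{eq:entropy} and \eqref{eq:param}, the right side is at least $2\kappa_0(\alpha-1)n\log w$ for an absolute constant $\kappa_0>0$. Hence $C\varepsilon\leq w^{-\kappa_0(\alpha-1)n}$ for large $w$.

\emph{Treewidth.} All our signed branches, and those of Lemma~\ref{lem:greedy}, are built by attaching graphs with at most $s$ vertices to one another at single vertices. So they have tree decompositions with bags of size at most $s$. A double cover at most doubles the bags. Subdividing and attaching to the fixed graph $X$ then give treewidth at most $2s+C\leq w^4$. \qed

\subsection{Open problems}

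\begin{problem}
Does $-\log\delta_n(\alpha)/(n\log n)$ converge for almost every $\alpha$? If so, is the limit the supremum of $(|E|-|V|)/|V|$ over graphs with degrees at most $\Delta$ and $\lambda(G)\leq\alpha$?
\end{problem}

\begin{problem}
Does $\delta_n(\alpha)\leq n^{-cn}$ hold for infinitely many $n$, for every transcendental $\alpha$? Is $\delta_n(\pi)\geq n^{-Cn}$?
\end{problem}

\begin{problem}
Growth rates of finitely generated subgroups of surface groups are dense \cite{CLWY}. What is the rate of approximation in that setting?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AW} N. Alon and F. Wei, \emph{The limit points of the top and bottom eigenvalues of regular graphs}, arXiv:2304.01281.
\bibitem{AFH} O. Angel, J. Friedman and S. Hoory, \emph{The non-backtracking spectrum of the universal cover of a graph}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{Bass} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. 3 (1992).
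\bibitem{BL} Y. Bilu and N. Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica 26 (2006).
\bibitem{BLM} C. Bordenave, M. Lelarge and L. Massouli\'e, \emph{Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs}, Ann. Probab. 46 (2018).
\bibitem{CKP} S. H. Chan, A. Kontorovich and I. Pak, \emph{Spanning trees and continued fractions}, arXiv:2411.18782.
\bibitem{CLWY} R. Coulon, M. Louvaris, D. T. Wise and G. Yehuda, \emph{On the growth spectrum of hyperbolic groups}, arXiv:2607.02147.
\bibitem{DO} G. Ding and B. Oporowski, \emph{Some results on tree decomposition of graphs}, J. Graph Theory 20 (1995).
\bibitem{Hall} M. Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. 54 (1948).
\bibitem{Jain} V. Jain, \emph{The size of the spanning-tree spectrum of simple graphs}, arXiv:2605.25088.
\bibitem{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).
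\bibitem{Kwon} S. Kwon, \emph{Critical-exponent spectra and rank-two inverse realization on biregular trees}, arXiv:2607.21294.
\bibitem{LWY} M. Louvaris, D. T. Wise and G. Yehuda, \emph{On the spectral radius of the non-backtracking matrix of the configuration model}, arXiv:2404.07321.
\bibitem{LWY2} M. Louvaris, D. T. Wise and G. Yehuda, \emph{Subgroups of a free group with every growth rate}, arXiv:2505.10650.
\bibitem{Pip} N. Pippenger, \emph{The minimum number of edges in graphs with prescribed paths}, Math. Systems Theory 12 (1979).
\bibitem{SKZ} A. Saade, F. Krzakala and L. Zdeborov\'a, \emph{Spectral clustering of graphs with the Bethe Hessian}, Adv. Neural Inf. Process. Syst. 27 (2014).
\bibitem{Shearer} J. B. Shearer, \emph{On the distribution of the maximum eigenvalue of graphs}, Linear Algebra Appl. 114/115 (1989).
\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
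\bibitem{Timar} \'A. Tim\'ar, \emph{Density of growth rates of subgroups of a free group -- an alternative proof}, arXiv:2601.12620.
\bibitem{Wald} M. Waldschmidt, \emph{Transcendence measures for exponentials and logarithms}, J. Austral. Math. Soc. Ser. A 25 (1978), 445--465.
\end{thebibliography}

\end{document}
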